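\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,shuffle}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\as}{\mathrm{as}}

\begin{document}

\title{Marked shuffles and a short proof of Foissy's theorem\\
on the post-Lie algebras of affine feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foissy attached two products and a Lie bracket on $T(V)^N$ to a family of $N$ endomorphisms of a vector space $V$ and a vector $a\in\K^N$. He proved that one obtains a pre-Lie algebra, or equivalently a post-Lie algebra, exactly when the endomorphisms represent a certain solvable Lie algebra. We give a short, self-contained proof, valid over any field. The two inductive computations on which the known proof rests are replaced by sorting shuffles according to the place of a marked letter.
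\end{abstract}

\tableofcontents

\section*{Introduction}

Affine feedback acts on single-input, single-output (SISO) control systems through a group of pairs of noncommutative series, introduced by Gray and Ebrahimi-Fard \cite{GE}. Foissy \cite{F18} found that the associated Lie algebra $\g_{SISO}$ belongs to a large family, built from a vector space $V$, endomorphisms $F_1,\ldots,F_N$ of $V$ and a vector $a\in\K^N$. These data define two products $*$, $\bullet$ and a Lie bracket $\{-,-\}$ on $T(V)^N$, as well as a solvable Lie algebra $\g_a$. The main theorem of \cite{F18} (Theorem 3, in Section 3.2) says that three properties always occur together:
\begin{itemize}
\item the product $\bullet$ is pre-Lie;
\item the pair $(\{-,-\},*)$ is post-Lie;
\item the maps $F_i$ represent $\g_a$ on $V$.
\end{itemize}
Our purpose is to prove this more simply.

The proof in \cite{F18} has four parts. A Leibniz rule for the shuffle product is imported from \cite[Theorem 2]{F15}, where it is computed by induction on the total length of two words. The post-Lie relation is deduced from the module condition by a second, longer inductive computation. The converse is a separate computation on three letters. Finally, an expansion of associators compares $\bullet$ with $*$. We know of no other proof of the general statement. The case of $\g_{SISO}$ was revisited at the level of groups by Ebrahimi-Fard, Gray and Venkatesh \cite{EGV}, who again combine an imported distributivity rule with an induction on words.

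In the first section, we write the product as a sum over shuffles with one marked letter. The Leibniz rule then says that the mark lies in one factor or in the other. An iterated product carries two marks, and the three possible places of the second mark give the associator, for \emph{arbitrary} endomorphisms. This is Lemma \ref{lem}. Once the definition of the product has been unrolled, no induction is needed.

In the second section, we read off from this lemma an exact formula for the failure of the post-Lie relation. It gives the necessity and the sufficiency of the module condition at the same time (Theorem \ref{theo}). So one lemma replaces the first three parts of the original proof. The fourth part is kept, in a shortened form.

Two ingredients are borrowed. The unrolled formula (\ref{marked}) is Foissy's, in other notation \cite[Proposition 4]{F15}, \cite[Section 3.2]{F18}. It is not used there to prove the identities above, and we derive it again. Separating nested insertions from independent ones is the classical way to check a pre-Lie relation, due to Gerstenhaber \cite{Ger} and familiar for rooted trees \cite{CL}; see \cite{BM,F25} for graftings that modify decorations, and \cite[Section 2]{F15} for a link between trees and the present products. Our contribution is to run this argument directly on shuffles, where it yields the whole theorem.

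\medskip
\textbf{Notations.}
\begin{enumerate}
\item $\K$ is a field of any characteristic, and $V$ is a $\K$-vector space of any dimension.
\item A \emph{word} is a finite sequence $x_1\ldots x_n$ of vectors of $V$, also read as a tensor in $T(V)=\bigoplus_{n\geq0}V^{\otimes n}$. Words span $T(V)$. The empty word is $\emptyset$, and juxtaposition is concatenation.
\item For any product $\star$, we put $\as_\star(u,v,w)=(u\star v)\star w-u\star(v\star w)$.
\end{enumerate}

\section{Marked shuffles}

\subsection{The product attached to an endomorphism}

When several words are given, we regard their sets of positions as disjoint, even if some letters are equal. We write $p\in f$ if $p$ is a position of $f$. A \emph{shuffle} of the given words is a total order on all their positions which extends the order of each word. Reading the letters in this order gives a word, denoted by the same symbol; positions keep their names in it. The sets of shuffles are denoted by $\Sh(f,g)$, $\Sh(f,g,h)$, and the shuffle product is $f\shuffle g=\sum_{s\in\Sh(f,g)}s$. We need one fact:
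\begin{itemize}
\item[(S)] Choosing a shuffle of two words, and then a shuffle of the result with a third word, is the same as choosing a shuffle of the three words.
\end{itemize}
Indeed, the first choice is recovered by deleting the positions of the third word. In particular, the commutative product $\shuffle$ is associative.

\begin{definition}[\cite{F15}]
For $F\in\End(V)$, the bilinear product $*_F$ on $T(V)$ is given by
\[
\emptyset*_Fg=0,\qquad xf*_Fg=x(f*_Fg)+F(x)(f\shuffle g)\qquad(x\in V,\ f,g\in T(V)).
\]
\end{definition}

Let $f=x_1\ldots x_n$ and $g$ be words. Unrolling the definition gives
\[
f*_Fg=\sum_{p=1}^n x_1\ldots x_{p-1}F(x_p)\,(x_{p+1}\ldots x_n\shuffle g).
\]
In a shuffle $s$, we write $p\prec g$ if the position $p$ comes before every position of $g$; this always holds if $g=\emptyset$. We denote by $F^{(p)}s$ the word obtained from $s$ by applying $F$ to the letter carried by $p$, and we call $p$ the \emph{mark}. For $p\in f$, a shuffle of $f$ and $g$ satisfies $p\prec g$ exactly when it begins with the first $p$ positions of $f$. Therefore:
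\begin{equation}\label{marked}
f*_Fg=\sum_{s\in\Sh(f,g)}\ \sum_{p\in f,\ p\prec g}F^{(p)}s.
\end{equation}
Note that $*_F$ depends linearly on $F$.

\medskip
\textbf{Example.} Let $x,y,z\in V$. The shuffles $xyz$, $xzy$, $zxy$ of $xy$ and $z$ allow two marks, one mark and no mark respectively, so
\[
xy*_Fz=F(x)yz+xF(y)z+F(x)zy.
\]

\subsection{Leibniz rule and associator}

\begin{lemma}\label{lem}
Let $F,G\in\End(V)$ and $f,g,h\in T(V)$.
\begin{enumerate}
\item $(f\shuffle g)*_Fh=(f*_Fh)\shuffle g+f\shuffle(g*_Fh)$.
\item Exchanging the pairs $(F,g)$ and $(G,h)$ does not change the element
\[
(f*_Fg)*_Gh-f*_F(g*_Gh)-f*_{G\circ F}(g\shuffle h).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $f,g,h$ to be words. By (\ref{marked}) and (S), each term is a sum over the shuffles $s\in\Sh(f,g,h)$, with one or two marks.

1. The left side is the sum of the words $F^{(p)}s$ with $p\in f\sqcup g$ and $p\prec h$. The terms with $p\in f$ add up to $(f*_Fh)\shuffle g$, and those with $p\in g$ add up to $f\shuffle(g*_Fh)$.

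2. Summing over $s$ and over the indicated marks:
\begin{align*}
(f*_Fg)*_Gh&=\sum G^{(q)}F^{(p)}s,&&p\in f,\ q\in f\sqcup g,&&p\prec g,\ q\prec h;\\
f*_F(g*_Gh)&=\sum F^{(p)}G^{(q)}s,&&p\in f,\ q\in g,&&p\prec g,\ p\prec h,\ q\prec h;\\
f*_{G\circ F}(g\shuffle h)&=\sum G^{(p)}F^{(p)}s,&&p\in f,&&p\prec g,\ p\prec h.
\end{align*}
The operations $F^{(p)}$ and $G^{(q)}$ commute when $p\neq q$. In the second sum, the condition $p\prec h$ is redundant, since $p$ precedes $q\in g$ and $q\prec h$. So the second sum is the part $q\in g$ of the first, and the third sum is the part $q=p$. What remains is
\[
\sum G^{(q)}F^{(p)}s,\qquad p,q\in f,\ p\neq q,\qquad p\prec g,\ q\prec h,
\]
which is symmetric under $(F,g,p)\leftrightarrow(G,h,q)$.
\end{proof}

\section{Foissy's family of post-Lie algebras}

\subsection{Reminders}

\begin{definition}
A product $\bullet$ is (right) \emph{pre-Lie} if $\as_\bullet(u,v,w)$ is symmetric in $v,w$. A Lie bracket $\{-,-\}$ and a product $*$ on the same space form a (right) \emph{post-Lie} algebra \cite{Val} if, identically,
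\begin{align}
\{u,v\}*w&=\{u*w,v\}+\{u,v*w\},\label{post1}\\
u*\{v,w\}&=\as_*(u,v,w)-\as_*(u,w,v).\label{post2}
\end{align}
\end{definition}

Fix $N\geq1$, $a=(a_1,\ldots,a_N)\in\K^N$ and $F_1,\ldots,F_N\in\End(V)$. Let $(\epsilon_i)$ be the standard basis of $\K^N$, so that $T(V)^N$ is spanned by the elements $f\epsilon_i$, with $f\in T(V)$.

\begin{definition}[\cite{F18}]
The Lie algebra $\g_a$ is $\K^N$ with $[\epsilon_i,\epsilon_j]_a=a_j\epsilon_i-a_i\epsilon_j$. The space $T(V)^N$ carries the bilinear operations
\begin{align*}
f\epsilon_i*g\epsilon_j&=(f*_{F_j}g)\epsilon_i,&
f\epsilon_i\diamond g\epsilon_j&=a_i(f\shuffle g)\epsilon_j,\\
u\bullet v&=u*v+u\diamond v,&
\{u,v\}&=u\diamond v-v\diamond u.
\end{align*}
\end{definition}

In \cite{F18}, $\diamond$ and $\{-,-\}$ are written ${}_a\shuffle$ and ${}_a[-,-]$. Both bracketings of $f\epsilon_i\diamond g\epsilon_j\diamond h\epsilon_k$ equal $a_ia_j(f\shuffle g\shuffle h)\epsilon_k$. So $\diamond$ is associative, and $\{-,-\}$ is a Lie bracket.

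\subsection{The equivalence}

\begin{theorem}[Foissy]\label{theo}
Each of these statements implies the other two:
\begin{enumerate}
\item The product $\bullet$ on $T(V)^N$ is pre-Lie.
\item The bracket $\{-,-\}$ and the product $*$ make $T(V)^N$ a post-Lie algebra.
\item The linear map $\epsilon_i\mapsto F_i$ is a representation of the Lie algebra $\g_a$ on $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
The product $*$ keeps the index of its left factor, so the first point of Lemma \ref{lem} gives
\begin{equation}\label{der}
(u\diamond v)*w=(u*w)\diamond v+u\diamond(v*w).
\end{equation}
Hence (\ref{post1}) always holds, and statement 2 means that the following trilinear map is zero:
\[
R(u,v,w)=\as_*(u,v,w)-\as_*(u,w,v)-u*\{v,w\}.
\]

$1\Longleftrightarrow2$. We expand $\bullet=*+\diamond$, using the associativity of $\diamond$ and then (\ref{der}):
\begin{align*}
\as_\bullet(u,v,w)&=\as_*(u,v,w)-u*(v\diamond w)+(u*v)\diamond w+(u\diamond v)*w-u\diamond(v*w)\\
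&=\as_*(u,v,w)-u*(v\diamond w)+(u*v)\diamond w+(u*w)\diamond v.
\end{align*}
The sum of the last two terms is symmetric in $v,w$. Thus $\as_\bullet(u,v,w)-\as_\bullet(u,w,v)=R(u,v,w)$.

\medskip
$2\Longleftrightarrow3$. As $[\epsilon_k,\epsilon_j]_a=a_j\epsilon_k-a_k\epsilon_j$, statement 3 means that, for all $j,k$, the following endomorphism is zero:
\[
C_{jk}=(F_k\circ F_j-F_j\circ F_k)-(a_jF_k-a_kF_j).
\]
Take $u=f\epsilon_i$, $v=g\epsilon_j$, $w=h\epsilon_k$. The second point of Lemma \ref{lem}, with $F=F_j$ and $G=F_k$, and the definition of the bracket give respectively
\begin{align*}
\as_*(u,v,w)-\as_*(u,w,v)&=\big(f*_{F_k\circ F_j-F_j\circ F_k}(g\shuffle h)\big)\epsilon_i,\\
u*\{v,w\}&=\big(f*_{a_jF_k-a_kF_j}(g\shuffle h)\big)\epsilon_i.
\end{align*}
Subtracting:
\begin{equation}\label{defect}
R(f\epsilon_i,g\epsilon_j,h\epsilon_k)=\big(f*_{C_{jk}}(g\shuffle h)\big)\epsilon_i.
\end{equation}
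If all the $C_{jk}$ are zero, then $R=0$. Conversely, for $f=x\in V$ and $g=h=\emptyset$, the right side is $C_{jk}(x)\epsilon_i$, so $R=0$ forces $C_{jk}=0$.
\end{proof}

\textbf{Example.} Take $a=(1,0)$ and $V$ with basis $(x_1,x_2)$. Let $F_1(x_1)=F_2(x_1)=0$, $F_1(x_2)=x_2$ and $F_2(x_2)=x_1$. Then $F_2\circ F_1=F_2$ and $F_1\circ F_2=0$, so all the $C_{jk}$ vanish. This gives the pre-Lie and post-Lie structures of $\g_{SISO}$.

\medskip
\textbf{Remarks.}
\begin{enumerate}
\item The proof of $2\Longrightarrow3$ in \cite{F18} uses $y\shuffle y=2yy\neq0$ for a nonzero letter $y$, which requires a characteristic other than $2$. Evaluating (\ref{defect}) on empty words avoids this.
\item The equivalence $2\Longleftrightarrow3$ does not depend on the form of $\g_a$. Let $\g$ be any Lie algebra and $\xi\mapsto F_\xi$ a linear map from $\g$ to $\End(V)$. On $T(V)\otimes\g$, put
\[
\{f\otimes\xi,g\otimes\eta\}=(f\shuffle g)\otimes[\eta,\xi],\qquad
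(f\otimes\xi)*(g\otimes\eta)=(f*_{F_\eta}g)\otimes\xi.
\]
Lemma \ref{lem} again gives (\ref{post1}) and (\ref{defect}), with $[F_\eta,F_\xi]-F_{[\eta,\xi]}$ in place of $C_{jk}$. So $T(V)\otimes\g$ is post-Lie exactly when $\xi\mapsto F_\xi$ is a representation.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{BM} Y.~Bruned and D.~Manchon, \emph{Algebraic deformation for (S)PDEs}, arXiv:2011.05907.

\bibitem{CL} F.~Chapoton and M.~Livernet, \emph{Pre-Lie algebras and the rooted trees operad}, Internat. Math. Res. Notices (2001), no.~8, 395--408.

\bibitem{EGV} K.~Ebrahimi-Fard, W.~S.~Gray and Venkatesh G.~S., \emph{On the post-Lie structure in SISO affine feedback control systems}, arXiv:2311.04070.

\bibitem{F15} L.~Foissy, \emph{A pre-Lie algebra associated to a linear endomorphism and related algebraic structures}, Eur. J. Math. \textbf{1} (2015), 78--121; arXiv:1309.5318.

\bibitem{F18} L.~Foissy, \emph{Extension of the product of a post-Lie algebra and application to the SISO feedback transformation group}, arXiv:1705.08132.

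\bibitem{F25} L.~Foissy, \emph{Construction of pre- and post-Lie algebras for stochastic PDEs}, arXiv:2506.03767.

\bibitem{Ger} M.~Gerstenhaber, \emph{The cohomology structure of an associative ring}, Ann. of Math. (2) \textbf{78} (1963), 267--288.

\bibitem{GE} W.~S.~Gray and K.~Ebrahimi-Fard, \emph{SISO output affine feedback transformation group and its Fa\`a di Bruno Hopf algebra}, arXiv:1411.0222.

\bibitem{Val} B.~Vallette, \emph{Homology of generalized partition posets}, J. Pure Appl. Algebra \textbf{208} (2007), 699--725.

\end{thebibliography}

\end{document}
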